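\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lap}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\del}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\bb}{{\bf b}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Asymptotics for equations in double divergence form]{A Short Proof of the Maz'ya--McOwen Asymptotics for Elliptic Equations in Double Divergence Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maz'ya and McOwen found the leading asymptotic term, at an interior point, of weak solutions of $\del_i\del_j(a_{ij}u)=0$ when the complex-valued coefficients tend to $\de_{ij}$ at a square-Dini rate. We give a short proof of their formula and of their theorem that it governs every mildly singular solution. The equation is written as a scalar singular integral equation whose principal part is solved exactly by the exponential in the formula. The rest follows from one dyadic estimate and Neumann series, with no decomposition into spherical means and no Fredholm theory. The second theorem is obtained under a weaker growth condition and also in dimension two.
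\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

This note concerns the behavior as $x\to0$ of solutions of
\begin{equation}
\del_i\del_j(a_{ij}(x)u(x))=0.
\label{eq:pde}
\end{equation}
Repeated indices are summed, and ${\bf a}=(a_{ij})$ is a symmetric matrix of bounded, measurable, complex-valued functions on $\RR^n$, $n\geq2$. By a weak solution in an open set we mean a locally integrable function that satisfies (\ref{eq:pde}) there in the sense of distributions. Maz'ya and McOwen \cite{MM1} determined the leading term of such solutions under assumptions too weak to make them continuous. Our purpose is to give a simpler proof of their result.

We keep their hypotheses. Write $B_r=\{|x|<r\}$ and $A_r=B_{2r}\backslash B_r$. The matrix $\bb={\bf a}-{\bf I}$ is taken to be zero outside $B_1$, which is no restriction in local questions, and it satisfies
\begin{equation}
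\sup_{r<|x|<2r}|\bb(x)|\leq\Om(r)\quad\hbox{for}\ 0<r<1.
\label{eq:b}
\end{equation}
Here, for some $\e>0$,
\begin{equation}
\Om(r)r^{-1+\e}\ \hbox{is nonincreasing and}\ \Om(r)r^{n-\e}\ \hbox{is nondecreasing on}\ (0,1),
\label{eq:mono}
\end{equation}
and
\begin{equation}
\sigma(1)<\de,\qquad\hbox{where}\quad \sigma(r):=\int_0^r\frac{\Om^2(t)}{t}\,dt.
\label{eq:dini}
\end{equation}
We fix $p\in(1,\infty)$, and $\de$ will be a small number depending only on $n$, $p$, and $\e$. The size of a scalar or matrix function is measured by
\[
M_p(w,r):=\left(\frac1{|A_r|}\int_{A_r}|w|^p\,dx\right)^{1/p}.
\]
The leading term is the radial function
\begin{equation}
E(x):=\exp\left[-\frac{1}{|\del B_1|}\int_{B_1\backslash B_{|x|}}\bigl(a_{ii}(y)-na_{ij}(y)y_iy_j|y|^{-2}\bigr)\frac{dy}{|y|^n}\right];
\label{eq:E}
\end{equation}
we also write $E(r)$ for its value on $|x|=r$. The first result is \cite[Theorem 1]{MM1}.

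\begin{theorem}
Assume (\ref{eq:b})--(\ref{eq:dini}), with $n\geq 2$ and $1<p<\infty$. Then (\ref{eq:pde}) has a weak solution $Z\in L^p_\loc(\RR^n)$ in all of $\RR^n$ of the form $Z=E\,(1+\zeta)$, where
\begin{equation}
M_p(\zeta,r)\leq c\,\max(\Om(r),\sigma(r))\quad\hbox{for}\ 0<r<1
\label{eq:zeta}
\end{equation}
and $c$ depends only on $n$, $p$, and $\e$.
\end{theorem}

The second result says that $Z$ accounts for the leading behavior of every mildly singular solution. Functions given only in $B_1$ are extended by zero when $M_p$ is computed.

\begin{theorem}
Under the same assumptions, let $u\in L^p_\loc(\overline B_1\backslash\{0\})$ be a weak solution of (\ref{eq:pde}) in $B_1$ such that, for some $\e_0>0$,
\begin{equation}
M_p(u,r)=O(r^{-n+\e_0})\quad\hbox{as}\ r\to0.
\label{eq:growth}
\end{equation}
Then there is a unique constant $C$ such that, for every $\e_1>0$,
\begin{equation}
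\sup_{0<r<1}r^{-1+\e_1}M_p(u-CZ,r)<\infty.
\label{eq:w}
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2]{MM1}, where $n>2$ and $M_p(u,r)=O(r^{2-n+\e_0})$ are assumed. Under that stronger bound it is enough that $u$ solve the equation in $B_1\backslash\{0\}$, because cutting off a test function in $B_r$ produces an error $O(r^{-2}\int_{B_r}|u|\,dx)=O(r^{\e_0})$. Under (\ref{eq:growth}) alone the equation must hold across the origin; this is what excludes the fundamental solution of the Laplacian.
\end{remark}

By Theorem 1, $M_p(Z,r)$ is comparable to $|E(r)|$ for small $r$ (see (\ref{eq:ZE}) below). The two theorems therefore give the criteria of \cite[Corollaries 1 and 2]{MM1}.

\begin{corollary}
The means $M_p(u,r)$ stay bounded as $r\to0$ for all $u$ as in Theorem 2 if and only if $E(r)$ stays bounded. They tend to zero for all such $u$ if and only if $E(r)\to0$.
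\end{corollary}

Let us compare the argument with earlier work. For real coefficients, nonnegative solutions of (\ref{eq:pde}) were estimated by Bauman \cite{B}, Fabes and Stroock \cite{FS}, and Escauriaza \cite{E}. For coefficients of Dini mean oscillation, continuity of solutions and the Harnack inequality are known; see \cite{DK}, \cite{DEK}, and the recent direct proofs of the Harnack inequality in \cite{DKL}. Those results do not yield (\ref{eq:E}). The only derivation of it known to us is that of \cite{MM1}, whose method was carried over to equations in nondivergence form in \cite{MM2}; see also the survey \cite{Mc2}.

In \cite{MM1} the solution is split into its spherical mean and a part of mean zero. This leads to an ordinary differential equation for a weighted spherical mean, coupled to a Poisson equation. Elimination gives an operator equation in a space with separate weights at zero and infinity, and the resulting exponential is then compared with (\ref{eq:E}). Theorem 2 is deduced from the Fredholm theory of the Laplacian in weighted Sobolev spaces, by perturbation and duality.

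Here the unknown is not split. We solve the scalar equation
\[
Z=\hbox{const}+T(\bb Z),\qquad TF=\del_i\del_j(-\Lap)^{-1}F_{ij},
\]
and split the operator $T$ into a Hardy-type integral over $|y|>|x|$ and a remainder that couples distant scales only weakly. If the remainder is dropped, $E$ is an exact solution. Restoring it gives a contraction for $Z/E$ in the space of functions with bounded $L^p$-means. Theorem 2 follows from the same estimate for the remainder: one linear condition on a solution forces it to be $O(r^{1-\e_1})$.

Several ingredients are borrowed. From \cite{MM1} come the means $M_p$, the use of an integrating factor with integration from the origin, and the division of a kernel into three regions. In particular, our Proposition 1 is a counterpart of their Proposition 1, for an operator that differs from theirs by a radial term. Inverting a singular integral equation by a Neumann series is the classical approach to the Beltrami equation \cite[Ch.~V]{A}. Subtracting a Taylor term from a kernel in order to change the admissible weights is also standard; cf.\ \cite{Mc1}. The only results we quote without proof are the Calder\'on--Zygmund inequality and Weyl's lemma that a distribution with zero Laplacian is a smooth harmonic function.

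\section{Preliminary Estimates}

In Sections 1 and 2, $c$ denotes constants depending only on $n$, $p$, and $\e$. Let $\Gamma$ be the fundamental solution of $-\Lap$, and for $y\neq0$ let
\[
K_{ij}(y):=\del_i\del_j\Gamma(y)=\frac{n\,y_iy_j|y|^{-2}-\de_{ij}}{|\del B_1|\,|y|^n}.
\]
For a compactly supported matrix function $F\in L^s(\RR^n)$, $1<s<\infty$, put $TF:=\del_i\del_j(\Gamma\star F_{ij})$. Then $TF(x)=\int K_{ij}(x-y)F_{ij}(y)\,dy$ off the support of $F$, and
\begin{equation}
-\Lap\, TF=\del_i\del_jF_{ij},\qquad \|TF\|_{L^s(\RR^n)}\leq c(n,s)\,\|F\|_{L^s(\RR^n)}.
\label{eq:CZ}
\end{equation}
The estimate is the Calder\'on--Zygmund inequality \cite[Theorem 9.9]{GT}. The remainder mentioned in the Introduction is
\[
SF(x):=TF(x)-\int_{|y|>|x|}K_{ij}(y)F_{ij}(y)\,dy.
\]

\begin{proposition}
Let $F\in L^p(\RR^n)$ have compact support, and set $\mu_m=\min(2^{nm},2^{-m})$. For every $r>0$,
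\begin{align}
M_p(SF,r)&\leq c\sum_{m\in\ZZ}\mu_m\,M_p(F,2^mr),
\label{eq:S}\\
\int_{B_{2r}}|K_{ij}F_{ij}|\,dy&\leq c\sum_{m\leq0}M_p(F,2^mr).
\label{eq:H}
\end{align}
\end{proposition}

\noindent
{\bf Proof:}
H\"older's inequality gives
\begin{equation}
\int_{A_\rho}|F|\,dy\leq c\,\rho^nM_p(F,\rho),
\label{eq:holder}
\end{equation}
and (\ref{eq:H}) follows since $|K_{ij}(y)|\leq c|y|^{-n}$. For (\ref{eq:S}), write $F=F'+F''$, where $F'=F$ on $B_{4r}\backslash B_{r/2}$ and $F'=0$ elsewhere. By (\ref{eq:CZ}) and (\ref{eq:holder}),
\[
M_p(SF',r)\leq c\,r^{-n/p}\|F'\|_{L^p}+c\,r^{-n}\|F'\|_{L^1}\leq c\sum_{|m|\leq1}M_p(F,2^mr).
\]
For $x\in A_r$ we have
\[
SF''(x)=\int_{|y|<r/2}K_{ij}(x-y)F_{ij}(y)\,dy+\int_{|y|>4r}\bigl(K_{ij}(x-y)-K_{ij}(y)\bigr)F_{ij}(y)\,dy.
\]
The first kernel is at most $c\,r^{-n}$ in modulus. The second is at most $c\,r|y|^{-n-1}$, by the mean value theorem and the evenness of $K_{ij}$. By (\ref{eq:holder}), the annulus $A_{2^mr}$, $|m|\geq2$, thus contributes at most $c\,\mu_mM_p(F,2^mr)$.
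\hfill$\Box$

\medskip
We also need the dyadic form of the hypotheses. Put $\Om(r)=0$ for $r\geq1$, and let $0<r<1$. The two conditions in (\ref{eq:mono}), used for $m\geq0$ and $m\leq0$ respectively, give
\begin{equation}
\mu_m\,\Om(2^mr)\leq2^{-\e|m|}\,\Om(r).
\label{eq:Om-dyadic}
\end{equation}
The first condition also gives $\Om(t)\geq\Om(r)/2$ for $r/2<t<r$, so $\Om^2(r)\leq c\int_{r/2}^r\Om^2(t)\,dt/t$. Consequently
\begin{equation}
\sum_{m\leq0}\Om^2(2^mr)\leq c\,\sigma(r),\qquad \Om(r)+\sup_{B_r\backslash\{0\}}|\bb|\leq c\sqrt{\sigma(r)}\leq c\sqrt\de.
\label{eq:Om-sum}
\end{equation}

Finally, for $\beta\geq0$ let $X_\beta$ be the Banach space of measurable functions on $B_2$ with
\[
\|f\|_\beta:=\sup_{0<r<1}r^{-\beta}M_p(f,r)<\infty.
\]
Summation over dyadic annuli shows that $X_\beta\subset L^p(B_2)$.

\section{Proof of Theorem 1}

Let $k:=K_{ij}b_{ij}$. Since $K_{ii}=0$, definition (\ref{eq:E}) reads
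\[
E(x)=\exp\int_{|y|>|x|}k(y)\,dy.
\]
By (\ref{eq:Om-sum}) we have $|k(y)|\leq c\sqrt\de\,|y|^{-n}$, and hence
\begin{equation}
\left|\frac{E(y)}{E(x)}\right|\leq\max\left(\frac{|x|}{|y|},\frac{|y|}{|x|}\right)^{\kappa},\qquad\kappa=c\sqrt\de.
\label{eq:E-ratio}
\end{equation}
Take $\de$ so small that $\kappa<\min(\e/2,n/p)$. Since $|E(x)|\leq|x|^{-\kappa}$ in $B_1$ and $E=1$ outside, $Ef\in L^p(B_2)$ for every $f\in X_0$. For such $f$ define
\[
Vf:=E^{-1}S(\bb Ef),\qquad Pf(x):=\int_{|y|<|x|}k\,Vf\,dy.
\]
For $0<r<1$, (\ref{eq:S}), (\ref{eq:E-ratio}), and (\ref{eq:Om-dyadic}) give
\begin{equation}
M_p(Vf,r)\leq c\sum_{m\in\ZZ}\mu_m\,\Om(2^mr)\,2^{\kappa|m|}\,\|f\|_0\leq c\,\Om(r)\,\|f\|_0.
\label{eq:V}
\end{equation}
Then (\ref{eq:H}) with $F=\bb\,Vf$, together with (\ref{eq:Om-sum}), shows that the integral defining $Pf$ converges absolutely and that
\begin{equation}
\sup_{A_r}|Pf|\leq c\sum_{m\leq0}\Om^2(2^mr)\,\|f\|_0\leq c\,\sigma(r)\,\|f\|_0.
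\label{eq:P}
\end{equation}
Thus $V-P$ has norm at most $c\sqrt\de\leq1/2$ on $X_0$ if $\de$ is small, and the equation
\begin{equation}
f=1+Vf-Pf
\label{eq:f}
\end{equation}
has a solution with $\|f\|_0\leq2$. By (\ref{eq:V}) and (\ref{eq:P}), $\zeta:=f-1$ satisfies (\ref{eq:zeta}).

It remains to check that $Z:=Ef$ solves the equation. By the definition of $S$ and (\ref{eq:f}), in $B_2$ we have
\[
Z-T(\bb Z)=Ef-E\,Vf-\int_{|y|>|x|}kZ\,dy=E\,(1-Pf)-\int_{|y|>|x|}kZ\,dy.
\]
The right side is a locally absolutely continuous function of $r=|x|\in(0,2)$. By the product rule, its derivative is almost everywhere equal to
\[
\int_{|y|=r}k\,\bigl[-E\,(1-Pf)-E\,Vf+Z\bigr]\,dS_y,
\]
and the bracket vanishes by (\ref{eq:f}). Therefore
\begin{equation}
Z=\lambda+T(\bb Z)
\label{eq:Z}
\end{equation}
in $B_2$ for some constant $\lambda$. Since $\bb=0$ outside $B_1$, we may use (\ref{eq:Z}) to define $Z$ in the rest of $\RR^n$. By (\ref{eq:CZ}), $Z\in L^p_\loc(\RR^n)$ and $\Lap Z+\del_i\del_j(b_{ij}Z)=0$ in $\RR^n$, which is (\ref{eq:pde}). Theorem 1 is proved.
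\hfill$\Box$

\begin{remark}
Formula (\ref{eq:Z}) also gives the behavior at infinity noted in \cite{MM1}: $|Z(x)-\lambda|\leq c\sqrt\de\,|x|^{-n}$ for $|x|\geq2$.
\end{remark}

\section{Proof of Theorem 2}

Since $M_p(\zeta,r)\to0$ and $|y|^nk(y)\to0$ at the origin, (\ref{eq:E-ratio}) and the formula for $E$ show that, as $r\to0$,
\begin{equation}
c^{-1}|E(r)|\leq M_p(Z,r)\leq c\,|E(r)|,\qquad\log|E(r)|=o(|\log r|).
\label{eq:ZE}
\end{equation}
Hence $Z\notin X_\beta$ for every $\beta>0$, so at most one $C$ can satisfy $u-CZ\in\bigcup_{\beta>0}X_\beta$. It is therefore enough to fix $\beta\in(0,1)$ and find $C$ with $u-CZ\in X_\beta$.

Choose $s\in(1,p]$ with $s(n-\e_0)<n$. By (\ref{eq:growth}) and H\"older's inequality on dyadic annuli, $u\in L^s(B_2)$. Thus both $u$ and $Z$ lie in the linear space
\[
{\mathcal N}:=\{v\in L^s(B_2)\cap L^p_\loc(\overline B_2\backslash\{0\}):\ v\ \hbox{is a weak solution of (\ref{eq:pde}) in}\ B_1\}.
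\]
We shall construct a linear functional on ${\mathcal N}$ whose kernel is contained in $X_\beta$.

For $0<R<1$, let $\bb_R$ equal $\bb$ in $B_R$ and zero elsewhere, and put
\[
T_Rv:=T(\bb_Rv),\qquad Jw:=\int_{B_R}kw\,dy.
\]
For $w\in X_\beta$ the last integral converges absolutely by (\ref{eq:H}), and
\[
T_Rw(x)-Jw=S(\bb_Rw)(x)-\int_{|y|<\min(|x|,R)}kw\,dy.
\]
So Proposition 1 and (\ref{eq:Om-sum}) give
\[
\|T_Rw-Jw\|_\beta\leq c\sqrt{\sigma(R)}\,\Bigl(\sum_{m\in\ZZ}\mu_m2^{\beta m}+\sum_{m\leq0}2^{\beta m}\Bigr)\|w\|_\beta,
\]
where both series converge because $0<\beta<1$. Similarly, by (\ref{eq:CZ}), the norm of $T_R$ on $L^s(B_2)$ is at most $c(n,s)\sqrt{\sigma(R)}$. Fix $R$ so small that $T_R-J$ on $X_\beta$ and $T_R$ on $L^s(B_2)$ both have norm at most $1/2$.

Let $v\in{\mathcal N}$ and $h:=v-T_Rv$. By (\ref{eq:CZ}) and Weyl's lemma, $h$ is harmonic in $B_R$. Moreover, $h\in L^p(B_2\backslash B_{R/2})$: the part of $\bb_Rv$ in $B_{R/4}$ is integrable and contributes a bounded function there, while the remaining part lies in $L^p$. Since $h(x)-h(0)=O(|x|)$, it follows that $h-h(0)\in X_\beta$. Hence there is a unique $w\in X_\beta$, depending linearly on $v$, with
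\[
w-T_Rw+Jw=h-h(0).
\]
Subtracting this from $v-T_Rv=h$, we find that
\[
(I-T_R)(v-w)=h(0)+Jw=:\ell(v)
\]
is a constant, and it depends linearly on $v$. The operator $I-T_R$ is injective on $L^s(B_2)$, so $\ell(v)=0$ implies $v=w\in X_\beta$.

In particular $\ell(Z)\neq0$, because $Z\notin X_\beta$. With $C=\ell(u)/\ell(Z)$ we have $\ell(u-CZ)=0$, and so $u-CZ\in X_\beta$. This is (\ref{eq:w}) with $\e_1=1-\beta$, and Theorem 2 is proved.
\hfill$\Box$

\end{document}
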